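\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Cor}{Corollary}
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lem}[Prop]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\ev}[1]{\langle #1\rangle}

\begin{document}

\title[Homflypt skein modules of connected sums]{Homflypt skein modules of connected sums:\\ the sharp coefficient ring and an exact formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gilmer and Zhong proved that the Homflypt skein module satisfies $S(M_1\#M_2)\cong S(M_1)\otimes S(M_2)$ after a large localization. We show that the natural map is an isomorphism for all $M_1,M_2$ if and only if every $v^2-s^{2j}$ is invertible in the coefficient ring. In particular $s$ may be a root of unity, and the relative version which they conjectured holds. When the quantum integers are invertible and $v$ is arbitrary, we give an exact formula for $S(M_1\#M_2)$. In that case the skein module of a connected sum of two solid tori is free, and we diagonalize the map into it from the tensor product. We also compute the null-homologous part of $S(S^1\times S^2)$, including its torsion.
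\end{abstract}

\maketitle

\section{Introduction}

All $3$-manifolds are oriented, all links and tangles are framed and oriented, and diagrams carry the blackboard framing. A $3$-manifold may have finitely many framed input and output points marked on its boundary. We omit these points from the notation.

\begin{Def}
{\bf The Homflypt skein module.} Let $k$ be a commutative ring with units $x,v,s$ such that $z=s-s^{-1}$ is a unit. The $k$-module $S_k(M)$ is generated by the isotopy classes of links in $M$ whose boundary is the set of marked points, the empty link being allowed. The relations are
$$x^{-1}L_+-xL_-=zL_0,\qquad L\text{ with a positive curl}=xv^{-1}L,\qquad L\sqcup O=\frac{v^{-1}-v}{z}\,L.$$
Here $L_+,L_-,L_0$ is a Conway triple and $O$ is a trivial knot. If there are marked points, $S_k(M)$ is called a relative skein module.
\end{Def}

\begin{remark}
(1) Put $\cA=\mathbb Z[x^{\pm1},v^{\pm1},s^{\pm1},z^{-1}]$. Then $S_k(M)=S_{\cA}(M)\otimes k$. (2) Let $M^\circ$ be $M$ with an open ball removed. Then $S_k(M^\circ)=S_k(M)$, so inclusion induces a map
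$$\Psi\colon S_k(M_1)\otimes S_k(M_2)\to S_k(M_1\#M_2).$$
\end{remark}

We write $V$ for the solid torus with no marked points. The cell $c=(i,j)$ of a Young diagram $\lambda$ has content $cn(c)=j-i$ and hook length $hl(c)$. Put
$$[n]=\frac{s^n-s^{-n}}{z},\qquad \delta_j=\frac{v^{-1}s^j-vs^{-j}}{z},\qquad \ev\lambda=\prod_{c\in\lambda}\frac{\delta_{cn(c)}}{[hl(c)]}.$$
Note that $\delta_j$ is a unit multiple of $v^2-s^{2j}$. Let $\Lambda$ be $\cA$ with all the $\delta_j$, $j\in\mathbb Z$, inverted.

\begin{Thm}\label{T1}
The following conditions on $k$ are equivalent.
\begin{itemize}
\item[(a)] $v^2-s^{2j}$ is a unit for every $j\in\mathbb Z$; that is, $k$ is a $\Lambda$-algebra.
\item[(b)] For every $M$, with any marked points, and every $2$-sphere $\Sigma$ in the interior of $M$, the map $S_k(M-\Sigma)\to S_k(M)$ is an isomorphism.
\item[(c)] $\Psi$ is an isomorphism for all $M_1$ and $M_2$, with any marked points.
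\item[(d)] $\Psi$ is onto for $M_1=M_2=V$.
\end{itemize}
If $k$ is a field, they are also equivalent to the injectivity of $\Psi$ for $M_1=M_2=V$.
\end{Thm}

\begin{remark}
Gilmer and Zhong \cite[Theorem 1]{GZ2} proved the absolute case of (c), following Przytycki's work on the Kauffman bracket \cite{Pr}. They invert all $s^{2n}-1$ and all
$$c_{\lambda,\mu}=z\Big(v^{-1}\sum_{c\in\lambda}s^{2cn(c)}-v\sum_{c\in\mu}s^{-2cn(c)}\Big),\qquad |\lambda|=|\mu|>0.$$
For a row or column of $n$ cells, $c_{\lambda,\lambda}=z^2[n]\delta_{\pm(n-1)}$. So their ring contains $\Lambda$, and Theorem \ref{T1} says that the $\delta_j$ are exactly the denominators which are needed. They proved the relative case over the field of fractions, and conjectured it over a further localization of their ring. Theorem \ref{T1} proves that conjecture.

Gunningham, Jordan and Safronov \cite[Proposition 4.4]{GJS} describe the skein category of $S^2$, for a general ribbon category, as a M\"uger center. We also work with the skein category of $S^2$. Our task is to compute it in the Homflypt case, over rings and without semisimplicity.
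\end{remark}

Two special cases of (b) are worth recording.

\begin{Cor}
$S_\Lambda(M\#(S^1\times S^2))\cong S_\Lambda(M)$. Hence the empty link is a basis of $S_\Lambda(\#^mS^1\times S^2)$.
\end{Cor}

\begin{Cor}
If a sphere separates $M$, and the numbers of inputs and outputs on one side differ by $r\neq0$, then $S_\Lambda(M)=0$.
\end{Cor}

\begin{remark}
The statement about $\#^mS^1\times S^2$ appears in \cite{GZ1,GZ2} over rings in which $s^{2n}-1$ and $v^4-s^{2j}$ are also inverted. The vanishing statement appears in \cite[Theorem 3]{GZ2} over a different ring, whose denominators depend on $r$ and $x$.
\end{remark}

Condition (a) excludes the specializations $v=s^{-N}$, which correspond to $U_q(\mathfrak{gl}_N)$. Our second theorem gives the formula that replaces the tensor product there. Let $\cQ$ be $\cA$ with all $[n]$, $n>0$, inverted. No polynomial involving $v$ is inverted in this step.

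\begin{Def}
{\bf The colored modules.} Let $\lambda$ have $n$ cells, and let $y_\lambda$ be a primitive idempotent of type $\lambda$ in the $n$th Hecke algebra. Mark $n$ inputs and $n$ outputs on the new boundary sphere of $M^\circ$. Then $S_k^\lambda(M)$ is the summand of the resulting relative skein module obtained by attaching $y_\lambda$ to both groups of points. In particular $S_k^\emptyset(M)=S_k(M)$. Write $\lambda\nearrow\mu$ if $\mu$ is $\lambda$ with one cell added. Adding a trivial arc, or joining an input to an output, gives maps
$$u\colon S_k^\lambda(M)\to S_k^\mu(M),\qquad d\colon S_k^\mu(M)\to S_k^\lambda(M).$$
They are normalized in section 5.
\end{Def}

\begin{Thm}\label{T2}
Let $k$ be a $\cQ$-algebra. Let $M_1$ and $M_2$ be connected, each with as many inputs as outputs. Then $S_k(M_1\#M_2)$ is the quotient of
$$\bigoplus_\lambda S_k^\lambda(M_1)\otimes S_k^\lambda(M_2)$$
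by the following relations, for all $\lambda\nearrow\mu$:
\begin{align*}
ua\otimes b&=a\otimes db &&(a\in S_k^\lambda(M_1),\ b\in S_k^\mu(M_2)),\\
da\otimes b&=a\otimes ub &&(a\in S_k^\mu(M_1),\ b\in S_k^\lambda(M_2)).
\end{align*}
The map $\Psi$ comes from the summand $\lambda=\emptyset$.
\end{Thm}

Let $\cF$ be the field of fractions of $\cA$. Let $I_\lambda(M)\subset S_{\cF}(M)$ be the image of $S^\lambda_{\cQ}(M)$ under the iterated map $d$.

\begin{Cor}\label{C3}
$S_{\cQ}(M_1\#M_2)$ modulo torsion is isomorphic to the $\cQ$-submodule
$$\sum_\lambda\ev\lambda^{-1}\,I_\lambda(M_1)\otimes I_\lambda(M_2)\ \subset\ S_{\cF}(M_1)\otimes S_{\cF}(M_2).$$
\end{Cor}

If one summand is a solid torus, the relations in Theorem \ref{T2} can be solved. For Young diagrams $\alpha$ and $\beta$, let $\alpha*\beta$ be the union of the diagrams $\gamma$ whose Littlewood--Richardson coefficient $c^\gamma_{\alpha\beta}$ is nonzero. For example, $\alpha*\emptyset=\alpha$ and $(1)*(1)=(2,1)$.

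\begin{Thm}\label{T3}
Let $k$ be a $\cQ$-algebra, and let $M$ be connected with as many inputs as outputs. Then
$$S_k(V\#M)\cong\bigoplus_{\alpha,\beta}S_k^{\alpha*\beta}(M).$$
The module $S_k(V\#V)$ is free. In suitable bases, indexed by quadruples $(\alpha,\beta,\alpha',\beta')$ of Young diagrams, $\Psi\colon S_k(V)\otimes S_k(V)\to S_k(V\#V)$ is diagonal with entries
$$\big\langle(\alpha*\beta)\cap(\alpha'*\beta')\big\rangle .$$
\end{Thm}

\begin{remark}
Bakshi, L\^e and Przytycki \cite{BLP} computed the Kauffman bracket skein module of $V\#V$, and showed that the localization needed in that theory is minimal. Costantino and L\^e \cite{CL} found Jones--Wenzl elements in the kernel of the Kauffman bracket version of $\Psi$ at roots of unity. These are the closest precedents for Theorem \ref{T3} and for the necessity of (a).

Over a field, one case remains: $s$ is a root of unity and $v^2$ is a power of $s^2$. There we prove that $\Psi$ can be neither injective nor surjective, but we do not describe $S_k(M_1\#M_2)$.
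\end{remark}

Section 2 sets up the relations which hold near a sphere. The two directions of Theorem \ref{T1} are proved in sections 3 and 4. Theorems \ref{T2} and \ref{T3} are proved in sections 5 and 6. Section 7 computes the null-homologous part of the skein module of $S^1\times S^2$. The topological lemma stated in section 2 is proved in section 8.

\section{Relations near a sphere}

\subsection{The Hecke algebra}
We recall some standard facts; see \cite{AM,GP,Ra}. In a product $fg$ of tangles, $f$ is placed above $g$. Let $H_n$ be the skein algebra of a cylinder with $n$ upward strands. Put $g_i=x^{-1}\sigma_i$, so that $g_i-g_i^{-1}=z$. The products $g_\pi$ along reduced words for $\pi\in\Sym_n$ form a basis. The coefficient of $1$ is a trace $\tau$, and the bases $\{g_\pi\}$ and $\{g_{\pi^{-1}}\}$ are dual under $\tau(ab)$. The Jucys--Murphy elements are $J_1=1$ and $J_{i+1}=g_iJ_ig_i$. They commute.

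\medskip\noindent{\bf Matrix units.}
Over $\cQ$, the seminormal form gives a basis of $H_n$ consisting of matrix units $e_{TW}$, where $T$ and $W$ are standard tableaux of the same shape. If $T$ has shape $\lambda\nearrow\mu$, let $T^\mu$ be its extension to shape $\mu$. We use the following properties.
\begin{itemize}
\item[(H1)] $e_{TW}=\sum_{\lambda\nearrow\mu}e_{T^\mu W^\mu}$ in $H_{n+1}$.
\item[(H2)] $J_i=\sum_Ts^{2cn_T(i)}e_{TT}$, where $cn_T(i)$ is the content of the cell of $T$ containing $i$.
\item[(H3)] For $T\ne W$, the coefficient of $e_{TW}$ in $g_i$ is a unit if $T$ and $W$ differ by exchanging $i$ and $i+1$, and is zero otherwise.
\end{itemize}
Let $e_\lambda$ be the central idempotent $\sum_Te_{TT}$, summed over tableaux of shape $\lambda$. Fix one tableau of each shape $\lambda$, denote it also by $\lambda$, and put $y_\lambda=e_{\lambda\lambda}$. The closure of $y_\lambda$ in $V$ is denoted by $Q_\lambda$. Its closure in $S^3$ has value $\ev\lambda$ \cite{AM,ML}.

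Since $H_n$ is free over $\cA$, (H2) gives the following identities over $\cA$, and hence over every $k$:
\begin{equation}\label{minpoly}
\prod_{|j|<n}(J_n-s^{2j})=0,\qquad \prod_{|j|\le n+m}\big(J_{n+1}^{-1}\otimes J_{m+1}-s^{2j}\big)=0 .
\end{equation}

\noindent{\bf The solid torus.}
By Turaev \cite{T1} and Hoste--Kidwell \cite{HK}, $S_k(V)$ is a polynomial algebra with one generator in each nonzero homology class. The generators in the positive classes are the closures of the braids $\sigma_{n-1}\cdots\sigma_1$. Over $\cQ$, the products $Q_{\alpha,\beta}$ of $Q_\alpha$ with the reverse of $Q_\beta$ form a basis \cite[Proposition 1.1]{GZ1}.

\subsection{The skein category of the sphere}
The objects of the category $\cD$ are finite sets of framed points in $S^2=\mathbb R^2\cup\{\infty\}$, each directed up or down. The module of morphisms $\cD(X,Y)$ is the skein module of $S^2\times I$ with $X$ at the bottom and $Y$ at the top.

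Let $X_{n,m}$ consist of $n$ upward points followed by $m$ downward points along a line. Its {\em degree} is $r=n-m$. Every object is isomorphic to some $X_{n,m}$, and there are no nonzero morphisms between different degrees. Put $X_n=X_{n,n}$. Number the upward points from the left and the downward points from the right, so that the points numbered $n$ and $m$ are adjacent.

For $a\in H_n$ and $b\in H_m$, let $(a|b)$ be the endomorphism of $X_{n,m}$ with $a$ on the left and, on the right, $b$ turned through $180^\circ$ in the plane of the diagram. Thus $(a|b)(a'|b')=(aa'|b'b)$. Let
$$U\colon X_{n,m}\to X_{n+1,m+1},\qquad C\colon X_{n+1,m+1}\to X_{n,m}$$
be the cup and the cap in the middle. Isotopy gives, with source or target $X_{n,m}$,
$$U(a|b)=(a|b)U,\quad (a|b)C=C(a|b),\quad CU=\delta_0,\quad (g_{n+1}|1)U^2=(1|g_{m+1})U^2 .$$
Between $\emptyset$ and $X_n$ we have
$$(a|b)U^n=(ab|1)U^n,\qquad C^n(a|b)=C^n(ba|1).$$
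An unmarked boundary sphere can be filled in. So $\cD(\emptyset,\emptyset)=k$, and $h\mapsto(h|1)U^n$ and $h\mapsto C^n(h|1)$ identify $H_n$ with $\cD(\emptyset,X_n)$ and with $\cD(X_n,\emptyset)$.

The skein module of tangles in a cylinder with given endpoints has a basis consisting of any one reduced diagram for each matching of inputs with outputs (\cite{T2}; see \cite[Theorem 1.2]{Br}). So between the objects $X_{n,m}$ it is spanned by the elements
\begin{equation}\label{span}
(a|b)\,U^iC^j\,(a'|b').
\end{equation}
The same elements span the morphisms in $\cD$, since a tangle can be pushed off $\{\infty\}\times I$.

The next lemma holds over every $k$. It is proved in section 8.

\begin{Lem}\label{key}
Let $r=n-m$. The following hold in $\cD$ with source $X_{n,m}$, where $n\geq1$ in {\rm(I)} and $m\geq1$ in {\rm(II)}:
\begin{align}
(x^{2r}v^{-1}J_n-v\,|\,1)&=z\sum_{j=1}^m(1|g_{m-1}\cdots g_j)\,UC\,(1|g_j\cdots g_{m-1}),\tag{I}\\
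(1\,|\,x^{-2r}v^{-1}J_m-v)&=z\sum_{j=1}^n(g_j\cdots g_{n-1}|1)\,UC\,(g_{n-1}\cdots g_j|1),\tag{II}\\
x^{2r}(J_{n+1}|1)\,U&=(1|J_{m+1})\,U.\tag{III}
\end{align}
\end{Lem}

For $n=m=1$, (I) reads $\delta_0=UC$. This case is in \cite[section 5]{GZ2}.

\subsection{Cutting along a sphere}
Let $\Sigma\subset M$ be a sphere, and let $M'$ be $M$ cut along $\Sigma$. Let $F(X,Y)$ be the skein module of $M'$ with $X$ and $Y$ marked on the two copies of $\Sigma$. Attaching collars lets us compose elements of $F$ on both sides with morphisms of $\cD$. Let $S_k(M)_r$ be the summand of $S_k(M)$ spanned by links with algebraic intersection number $r$ with $\Sigma$.

The following is the usual gluing theorem for skein modules \cite{Wa,GJS}, combined with Morita invariance. We include the argument.

\begin{Lem}[The Cutting Lemma]\label{cut}
Let $\mathcal P$ be a set of idempotent endomorphisms of objects of degree $r$. Suppose that the identity of every object of degree $r$ is a finite sum of morphisms which factor through members of $\mathcal P$. Then gluing induces an isomorphism
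$$\Big(\bigoplus_{p\in\mathcal P}pFp\Big)\Big/\big\langle f\xi-\xi f\ :\ f\in p'\cD p,\ \xi\in pFp',\ p,p'\in\mathcal P\big\rangle\ \cong\ S_k(M)_r .$$
\end{Lem}

\begin{proof}
First let $\mathcal P$ consist of all identities of degree $r$. To define an inverse, cut a link along any level of a collar of $\Sigma$ to which it is transverse. Changing the level moves a tangle $f$ from one side of the cut to the other, so the class in the quotient does not change. During an isotopy, a level which is transverse at one time stays transverse at nearby times, and the cut link changes by conjugation with a framed braid. The ball of a skein relation can be shrunk to miss a level. So the inverse is well defined.

In general, write $1_X=\sum_ai_aq_a$, with $i_a=i_ap_a$, $q_a=p_aq_a$ and $p_a\in\mathcal P$. Send $\xi\in F(X,X)$ to $\sum_aq_a\xi i_a$. If $f\colon X\to Y$, and $1_Y=\sum_bi'_bq'_b$ is a decomposition of the same kind, then
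$$\sum_bq'_bf\xi i'_b=\sum_{a,b}(q'_bfi_a)(q_a\xi i'_b)\equiv\sum_{a,b}(q_a\xi i'_b)(q'_bfi_a)=\sum_aq_a\xi fi_a .$$
So this map descends to $S_k(M)_r$. It is inverse to gluing, since $q_a$ may be moved from one side of $\xi$ to the other.
\end{proof}

\section{Isomorphism over $\Lambda$}

Put $\Omega_n=\prod_{i=1}^n(v^{-1}J_i-v)/z\in H_n$.

\begin{Lem}\label{wg}
Over every $k$, the following endomorphisms of $X_n$ are equal:
$$(\Omega_n|1)=\sum_{\pi\in\Sym_n}(1|g_\pi)\,U^nC^n\,(1|g_{\pi^{-1}}).$$
\end{Lem}

\begin{proof}
Multiplying (I) by $(\Omega_{n-1}|1)$ gives
$$(\Omega_n|1)=\sum_{j=1}^n(1|g_{n-1}\cdots g_j)\,U(\Omega_{n-1}|1)C\,(1|g_j\cdots g_{n-1}).$$
Now use induction. Each $g_\pi$ with $\pi\in\Sym_n$ is uniquely of the form $g_{\pi'}g_{n-1}\cdots g_j$ with $\pi'\in\Sym_{n-1}$ and $1\le j\le n$.
\end{proof}

\begin{remark}
This is a skein analog of the Weingarten formula for integration over the unitary group \cite{CS}, in its Jucys--Murphy form \cite{No}.
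\end{remark}

\begin{Lem}\label{unbal}
If $k$ is a $\Lambda$-algebra and $r=n-m\ne0$, the identity of $X_{n,m}$ is zero.
\end{Lem}

\begin{proof}
Suppose $r>0$; for $r<0$, use (II) in place of (I). We induct on $m$. The right side of (I) is zero, because it is an empty sum or factors through $X_{n-1,m-1}$. So $(J_n|1)=x^{-2r}v^2$. By \eqref{minpoly}, the identity of $X_{n,m}$ is killed by
$$f=\prod_{|j|<n}(v^2-x^{2r}s^{2j}).$$
By (III), $(J_{n+1}^{-1}|J_{m+1})U=x^{2r}U$. By \eqref{minpoly} again, $U$ is killed by
$$f'=\prod_{|j|\le n+m}(x^{2r}-s^{2j}).$$
Since $CU=\delta_0$ is a unit, $f'$ also kills the identity. A maximal ideal containing $f$ and $f'$ would contain some $v^2-s^{2j}$. So $f$ and $f'$ generate the unit ideal.
\end{proof}

\begin{proof}[Proof that (a) implies (b) in Theorem \ref{T1}]
For $r\neq0$, Lemma \ref{unbal} shows that $S_k(M)_r=0$. By \eqref{minpoly} and (a), each $J_i-v^2$ is invertible, and hence so is $\Omega_n$. Lemma \ref{wg} gives
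\begin{equation}\label{inverse}
1_{X_n}=\sum_{\pi\in\Sym_n}(\Omega_n^{-1}|g_\pi)\,U^nC^n\,(1|g_{\pi^{-1}}).
\end{equation}
Each term factors through $\emptyset$. So the Cutting Lemma applies in degree $0$ with $\mathcal P=\{1_\emptyset\}$. Since $\cD(\emptyset,\emptyset)=k$, there are no relations, and $S_k(M)\cong F(\emptyset,\emptyset)=S_k(M-\Sigma)$.
\end{proof}

Inserting \eqref{inverse} where a link crosses $\Sigma$ gives the inverse isomorphism explicitly. It is clear that (b) implies (c) and that (c) implies (d).

\section{Necessity of the localization}

Surjectivity of $\Psi$ passes from $k$ to its residue fields. So the next proposition completes the proof of Theorem \ref{T1}.

\begin{Prop}
Let $k$ be a field in which $v^2=s^{2j}$ for some $j$. Then the map $\Psi\colon S_k(V)\otimes S_k(V)\to S_k(V\#V)$ is neither injective nor surjective.
\end{Prop}

\begin{proof}
Choose $j$ with $N=|j|$ minimal. Replacing $s$ by $-s^{-1}$ does not change the skein relations, so we may assume that $v^2=s^{-2N}$.

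\medskip\noindent{\bf The kernel.}
Let $n=N+1$ and $a=\sum_{\pi\in\Sym_n}(-s)^{-l(\pi)}g_\pi$, where $l(\pi)$ is the length of $\pi$. Then $ag_i=-s^{-1}a$, so $aJ_n=v^2a$ and $a\Omega_n=0$. Multiplying Lemma \ref{wg} by $(a|1)$ gives
$$0=\sum_\pi(ag_\pi|1)\,U^nC^n\,(g_{\pi^{-1}}|1)=(a|1)U^n\,C^n(a|1).$$
Complete this tangle on each side of the sphere by $n$ parallel arcs running once around that copy of $V$. We obtain $\Psi(\hat a\otimes\hat a)=0$, where $\hat a$ is the closure of $a$.

The quotient $H_n/[H_n,H_n]$ is spanned by juxtapositions of braids $\sigma_{i-1}\cdots\sigma_1$, one for each partition of $n$ \cite[section 8.2]{GP}. Their closures are distinct monomials in the generators of $S_k(V)$. So closure is injective on $H_n/[H_n,H_n]$. Since $\tau(a)=1$, we have $\hat a\ne0$.

\medskip\noindent{\bf The cokernel.}
We construct a nonzero functional which vanishes on the image of $\Psi$. It is a renormalized link invariant, in the spirit of \cite{GPT}.

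Let $\ell\geq2$ be the order of $s^2$, possibly infinite. Minimality gives $N\le\ell/2$. So $N+1<\ell$, unless $\ell=2$ and $N=1$. Let $\lambda$ be the column $(1^{N+1})$ in the first case, and $(2,1)$ in the exceptional case. In both cases $\lambda$ has $N+1$ rows, and every $[hl(c)]$ is nonzero in $k$.

Let $R$ be the localization of $\cA$ at the kernel of $\cA\to k$, with maximal ideal $\mathfrak m$. Then $\ev\lambda$ is a nonzero element of $\mathfrak m$, since $\lambda$ has a cell of content $-N$. The only denominators in the Young idempotent $y$ of type $\lambda$ constructed in \cite{AM} are the $[hl(c)]$, so $y$ is defined over $R$. Its closure is $Q_\lambda$. The $R$-algebra $yH_{|\lambda|}y$ is projective of rank one, so it equals $Ry$.

Regard $V\#V$ as the exterior of an unlink $m_1\cup m_2$ in $S^3$. For a link $L$ in $V\#V$, decorate both $m_i$ by $Q_\lambda$ and evaluate $L\cup m_1\cup m_2$ in $S^3$. Cutting $m_1$ open gives an element of $yH_{|\lambda|}y$. So the value is $\Phi(L)\ev\lambda$ for a unique $\Phi(L)\in R$. This defines a linear map $\Phi\colon S_R(V\#V)\to R$. If $L$ misses the separating sphere, the value is a product of two multiples of $\ev\lambda$, and so $\Phi(L)\in\mathfrak m$.

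Let $K$ be the unknot for which $m_1\cup K\cup m_2$ is a connected sum of two positive Hopf links, and decorate $K$ by $Q_\lambda$. Then $\Phi(K)=\eta^2$, where $\eta\in R$ is the scalar by which a meridian decorated by $Q_\lambda$ acts on $y$. It remains to show that $\eta\notin\mathfrak m$.

Morton and Lukac \cite[Lemma 2.1 and Theorem 4.4]{ML} show that, up to a power of $x$, $\eta$ is the value of the Schur function of $\lambda$ when the elementary symmetric functions are the coefficients of
$$E(t)=\sum_iE_it^i=\prod_{j=1}^{N+1}\frac{1+v^{-1}s^{2\lambda_j-2j+1}t}{1+v^{-1}s^{1-2j}t}\ \sum_{i\geq0}\ev{(1^i)}\,t^i .$$
Substitute $v=\pm s^{-N}$, with the sign that holds in $k$, keeping $s$ an indeterminate. The last sum becomes $\prod_{j=1}^N(1+v^{-1}s^{1-2j}t)$, so
$$E(t)=\frac{\prod_{j=1}^{N+1}(1+a_jt)}{1+bt},\qquad a_j=v^{-1}s^{2\lambda_j-2j+1},\quad b=v^{-1}s^{-2N-1}.$$
For the column, the Schur function is $E_{N+1}=\prod_j(a_j-b)$. This is nonzero in $k$, because the ratios $a_j/b$ are $s^2,\dots,s^{2(N+1)}$. For $(2,1)$ it is
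$$E_2E_1-E_3=(a_1-b)(a_2-b)(a_1+a_2).$$
In this case $s^2=-1\neq1$ in $k$. So $a_1=a_2=-b$ in $k$, and the value is $-8b^3\neq0$.
\end{proof}

\section{The formula for arbitrary $v$}

In this section and the next we work over $\cQ$. The results pass to $\cQ$-algebras by change of coefficients. Over $\cQ$, any two of the $\delta_j$ generate the unit ideal.

\begin{Lem}\label{diag}
If $\lambda\ne\mu$ both have $n$ cells, the endomorphism $\zeta=(e_\lambda|e_\mu)$ of $X_n$ is zero.
\end{Lem}

\begin{proof}
We induct on $n$. Let $T$ and $W$ have shapes $\lambda$ and $\mu$, and let $T'$ and $W'$ be obtained by deleting $n$. If $T'$ and $W'$ have different shapes, then
$$(e_{TT}|e_{WW})U=(e_{TT}|e_{WW})U(e_{T'T'}|e_{W'W'})=0$$
by induction. If they have the same shape, then $cn_T(n)\ne cn_W(n)$, and (III) and (H2) again give $(e_{TT}|e_{WW})U=0$. Hence $\zeta U=0$.

Now multiply (I) on the left by $(e_{TT}|e_\mu)$. The right side vanishes, so $\delta_j(e_{TT}|e_\mu)=0$ for $j=cn_T(n)$. Since $e_\lambda$ lies in the two-sided ideal generated by $e_{TT}$, we get $\delta_j\zeta=0$ whenever $j$ is the content of a removable cell of $\lambda$. By (II) the same holds for $\mu$. If only one value of $j$ occurred, $\lambda$ and $\mu$ would be rectangles with the same area and the same corner content, and so would be equal. Thus $\zeta$ is killed by two different $\delta_j$.
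\end{proof}

Put $p_\lambda=(y_\lambda|y_\lambda)$. We regard it as the identity of a new object $P_\lambda$, so that $\cD(P_\lambda,P_\mu)=p_\mu\cD p_\lambda$. For $T,W$ of shape $\lambda$, put
$$i_{TW}=(e_{T\lambda}|e_{\lambda W})\colon P_\lambda\to X_n,\qquad q_{TW}=(e_{\lambda T}|e_{W\lambda})\colon X_n\to P_\lambda .$$
Then $q_{TW}i_{TW}=p_\lambda$, and all other products $q_{TW}i_{T_1W_1}$ vanish. By Lemma \ref{diag},
\begin{equation}\label{split}
1_{X_n}=\sum_{T,W}i_{TW}q_{TW}.
\end{equation}
Moreover, every $(a|b)$ is a linear combination of products $i_{TW}q_{T_1W_1}$ in which all four tableaux have the same shape.

For $\lambda\nearrow\mu$, let $T=\lambda^\mu$ and define
$$u_{\mu\lambda}=q_{TT}\,U\colon P_\lambda\to P_\mu,\qquad d_{\lambda\mu}=C\,i_{TT}\colon P_\mu\to P_\lambda .$$
Multiplying $U$ and $C$ on both sides by \eqref{split} and using (H1), we get
\begin{equation}\label{UC}
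U=\sum i_{T^\mu W^\mu}\,u_{\mu\lambda}\,q_{TW},\qquad C=\sum i_{TW}\,d_{\lambda\mu}\,q_{T^\mu W^\mu}.
\end{equation}
Here the sums run over $\lambda\nearrow\mu$ and over $T,W$ of shape $\lambda$.

Turning diagrams through $180^\circ$ in their plane is an anti-automorphism of the degree $0$ part of $\cD$. We call it the {\em half-turn}. It sends $(a|b)$ to $(b|a)$ and exchanges $U$ with $C$. So it fixes $p_\lambda$ and exchanges $u_{\mu\lambda}$ with $d_{\lambda\mu}$.

We can now make Definition 2 precise. Let $F_M(Y)$ be the skein module of $M^\circ$ with $Y$ marked on the new sphere, and let $\cD$ act on the left. Then $S^\lambda(M)=F_M(P_\lambda)=p_\lambda F_M(X_n)$, and $u$ and $d$ are the actions of $u_{\mu\lambda}$ and $d_{\lambda\mu}$.

\begin{Prop}\label{young}
{\rm(i)} For $\nu\subset\mu$, the product of the maps $u$ along a chain $\nu\nearrow\cdots\nearrow\mu$ does not depend on the chain, and likewise for $d$. Denote these products by $u_{\mu\nu}$ and $d_{\nu\mu}$.

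{\rm(ii)} $u_{\mu\nu}d_{\nu\mu}=\dfrac{\ev\mu}{\ev\nu}\,p_\mu$ and $d_{\nu\mu}u_{\mu\nu}=\dfrac{\ev\mu}{\ev\nu}\,p_\nu$.

{\rm(iii)} $\cD(P_\lambda,P_\mu)$ is free of rank one on $u_{\mu\rho}d_{\rho\lambda}$, where $\rho=\lambda\cap\mu$.
\end{Prop}

\begin{proof}
(i) It suffices to compare two different chains of length two. Let $T$ and $W$ be the corresponding extensions of the tableau $\nu$ to shape $\mu$. By \eqref{UC}, the two products are $q_{TT}U^2$ and $q_{WW}U^2$, while $q_{TW}U^2=0$. Let $g=g_{|\nu|+1}$, and let $g_{TW}$ denote the coefficient of $e_{TW}$ in $g$. Then
$$q_{TW}(g|1)=g_{TT}q_{TW}+g_{TW}q_{WW},\qquad q_{TW}(1|g)=g_{WW}q_{TW}+g_{TW}q_{TT}.$$
Since $(g|1)U^2=(1|g)U^2$ and $g_{TW}$ is a unit, the two products agree. The half-turn gives the statement for $d$.

(ii), first formula. We may assume that $\nu\nearrow\mu$. Let $j$ be the content of the added cell. Put
$$\kappa_\lambda=p_\lambda U^{|\lambda|}=u_{\lambda\emptyset},\qquad \epsilon_\lambda=C^{|\lambda|}p_\lambda=d_{\emptyset\lambda}.$$
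Then $\epsilon_\lambda\kappa_\lambda=\ev\lambda$. The module $\cD(\emptyset,P_\nu)\cong y_\nu H_{|\nu|}y_\nu$ is spanned by $\kappa_\nu$, so $d_{\nu\mu}\kappa_\mu=w\kappa_\nu$ for a scalar $w$. Applying $\epsilon_\nu$ gives $w=\ev\mu/\ev\nu$. This is a unit multiple of $\delta_j$.

Let $T=\nu^\mu$, and multiply (I) by $q_{TT}$ on the left and by $i_{TT}$ on the right. The left side becomes $zs^j\delta_jp_\mu$. The right side becomes a combination of terms $q_{TW}UCi_{TW_1}$. By \eqref{UC}, each of these is $0$ or $u_{\mu\nu}d_{\nu\mu}$. So
$$\delta_jp_\mu=b\,u_{\mu\nu}d_{\nu\mu}\quad\text{for some }b\in\cQ .$$
Composing with $\epsilon_\mu$ and $\kappa_\mu$ gives $\delta_j\ev\mu=bw\ev\mu$. As $\cQ$ is a domain, $b$ is the unit $\delta_j/w$. Hence $u_{\mu\nu}d_{\nu\mu}=wp_\mu$.

(iii) By \eqref{span} and \eqref{UC}, $\cD(P_\lambda,P_\mu)$ is spanned by the products $u_{\mu\nu}d_{\nu\lambda}$ with $\nu\subset\rho$. By what we have proved,
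$$u_{\mu\nu}d_{\nu\lambda}=u_{\mu\rho}\,u_{\rho\nu}d_{\nu\rho}\,d_{\rho\lambda}=\frac{\ev\rho}{\ev\nu}\,u_{\mu\rho}d_{\rho\lambda}.$$
The generator is not a torsion element, since $\epsilon_\mu u_{\mu\rho}d_{\rho\lambda}\kappa_\lambda=\ev\lambda\ev\mu/\ev\rho\neq0$.

Finally, (iii) shows that $d_{\nu\mu}u_{\mu\nu}$ is a multiple of $p_\nu$. Composing with $\epsilon_\nu$ and $\kappa_\nu$ gives the second formula in (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2} and Corollary \ref{C3}]
Every link in $M_1\#M_2$ has intersection number $0$ with the separating sphere. By \eqref{split}, the Cutting Lemma applies with $\mathcal P=\{p_\lambda\}$. The cut manifold is $M_1^\circ\sqcup M_2^\circ$, so
$$p_\lambda Fp_\lambda=S^\lambda(M_1)\otimes S^\lambda(M_2),$$
where $\cD$ acts on the second factor through the half-turn. The relations $f\xi=\xi f$ for two morphisms imply those for their composite. By Proposition \ref{young}(iii), we therefore need them only for $f=u_{\mu\lambda}$ and $f=d_{\lambda\mu}$ with $\lambda\nearrow\mu$. These are the stated relations.

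By Proposition \ref{young}(ii), $\ev\lambda p_\lambda=\kappa_\lambda\epsilon_\lambda$. So for $a\in S^\lambda(M_1)$ and $b\in S^\lambda(M_2)$,
$$\ev\lambda\,(a\otimes b)=\Psi(\epsilon_\lambda a\otimes\epsilon_\lambda b).$$
Since $\Psi$ is an isomorphism over $\cF$, the corollary follows.
\end{proof}

\section{Connected sum with a solid torus}

We show that $F_V$ is a direct sum of representable $\cD$-modules. All objects of $\cD$ in this section have degree $0$.

\begin{Prop}\label{proj}
$F_V\cong\bigoplus_{\alpha,\beta}\cD(P_{\alpha*\beta},-)$ as left $\cD$-modules.
\end{Prop}

Cut $V^\circ$ along a meridian disc which misses the removed ball. The result is a cylinder with a ball removed. Fix $l+m=n$, and mark $l$ upward and $m$ downward points on each end of the cylinder. Let $\cE(Y)$ be the resulting skein module, with $Y$ on the inner sphere. Then $\cB=\cE(\emptyset)$ is an algebra under stacking, and each $\cE(Y)$ is a $\cB$-bimodule. The morphisms of $\cD$ act by bimodule maps. For $\xi\in\cE(P_\lambda)$ we write $\bar\xi=\epsilon_\lambda(\xi)\in\cB$.

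Let $\cJ\subset\cB$ be the ideal spanned by tangles which meet some level disc in fewer than $n$ points. By \eqref{span}, $\cB/\cJ$ is spanned by the elements $(a|b)$ with $a\in H_l$ and $b\in H_m$.

\medskip\noindent{\bf Bending the ends.}
Given $h\in H_n$, bend its last $m$ top ends to the right and down to the bottom. Bend its last $m$ bottom ends to the right and up to the top, passing under the first cable. Call the result $h^\flat\in\cB$. Since a cylinder minus a ball is $S^2\times I$, this movement of endpoints gives an isomorphism of $\cD$-modules
$$\cD(X_n,-)\cong\cE,\qquad\text{under which}\quad C^n(h|1)\mapsto h^\flat .$$
By \eqref{split} and Proposition \ref{young}(iii), $\cE(P_\lambda)$ is free over $\cQ$. Since $\kappa_\lambda\epsilon_\lambda=\ev\lambda p_\lambda$, it follows that
\begin{equation}\label{inj}
\xi\mapsto\bar\xi\ \text{ is injective on }\cE(P_\lambda).
\end{equation}
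For $a\in H_l$ and $b\in H_m$ we have $(a\otimes b)^\flat=(a|b\,\theta)$, where $\theta\in H_m$ is the curl on an $m$-cable, a central unit. We also have
\begin{equation}\label{flat}
g_\pi^\flat\in\cJ\quad\text{for }\pi\notin\Sym_l\times\Sym_m .
\end{equation}
Indeed, multiplying by $H_l\otimes H_m$ on both sides reduces this to the case where $\pi$ is shortest in its double coset. Then in $g_\pi$ the last $j\geq1$ strands of the first group cross over the first $j$ strands of the second. In $g_\pi^\flat$ the former become trivial arcs from bottom to bottom, lying over everything else. The latter become trivial arcs from top to top, lying under everything else. Push these arcs toward their ends of the cylinder. The other $n-2j$ strands form a framed braid, which proves \eqref{flat}.

Now fix $\alpha$ and $\beta$ with $l$ and $m$ cells. Put
$$y=(y_\alpha|y_\beta)\in\cB,\quad e=y_\alpha\otimes y_\beta\in H_n,\quad\Gamma=\{\gamma:c_{\alpha\beta}^\gamma\ne0\},\quad\nu=\alpha*\beta .$$
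Thus $ee_\gamma\ne0$ exactly when $\gamma\in\Gamma$.

\begin{Lem}\label{xi}
There is $\xi\in y\,\cE(P_\nu)\,y$ with $\bar\xi\equiv y$ modulo $\cJ$.
\end{Lem}

\begin{proof}
Let $\gamma\in\Gamma$. Since $\cQ$ is a domain, the nonzero idempotent $f=ee_\gamma$ stays nonzero modulo every maximal ideal. Its coordinates $\tau(fg_\pi)$ therefore generate the unit ideal. So there is $h\in fH_nf$ with $\tau(h)=1$.

Consider the projection $H_n\to H_l\otimes H_m$ which kills the $g_\pi$ with $\pi\notin\Sym_l\times\Sym_m$. It is a bimodule map and preserves $\tau$. So it sends $h$ to $ce$, where $c$ is a scalar with $c\,\tau(e)=1$. By \eqref{flat}, $h^\flat$ is a unit multiple of $y$ modulo $\cJ$. Also $C^n(h|1)$ factors through $\epsilon_\gamma$, because $C^n(e_{WT}|1)=\epsilon_\gamma q_{TW}$ for $T,W$ of shape $\gamma$. After rescaling and multiplying by $y$ on both sides, we obtain $\xi_\gamma\in y\,\cE(P_\gamma)\,y$ with $\bar\xi_\gamma\equiv y$.

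The elements $\ev\nu/\ev\gamma$, $\gamma\in\Gamma$, generate the unit ideal. To see this, note that a maximal ideal contains at most one $\delta_j$. If $\nu$ has cells of content $j$, then some $\gamma\in\Gamma$ contains the outermost one, and so contains them all. For this $\gamma$, the ratio $\ev\nu/\ev\gamma$ is not in the maximal ideal. In the other cases any $\gamma$ will do.

Choose $b_\gamma$ with $\sum b_\gamma\ev\nu/\ev\gamma=1$, and put $\xi=\sum b_\gamma u_{\nu\gamma}(\xi_\gamma)$. By Proposition \ref{young}(ii), $\epsilon_\nu u_{\nu\gamma}=(\ev\nu/\ev\gamma)\epsilon_\gamma$. Hence $\bar\xi\equiv y$.
\end{proof}

\begin{Lem}\label{gen}
Modulo $\cJ\cE+\cE\cJ$, the $\cD$-module $y\cE y$ is generated by $\xi$.
\end{Lem}

\begin{proof}
The module $y\cE y$ corresponds to $\cD(X_n,-)(e|e)$, and $q_{TW}(e|e)=0$ unless the shape of $T$ lies in $\Gamma$. So by \eqref{split}, $y\cE y$ is generated by the elements $\eta\in y\,\cE(P_\gamma)\,y$ with $\gamma\in\Gamma$.

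Given such an $\eta$, put $\xi'=d_{\gamma\nu}(\xi)$, so that $\bar\xi'=\bar\xi$. The elements $\eta\bar\xi$ and $\bar\eta\xi'$ of $\cE(P_\gamma)$ both have image $\bar\eta\bar\xi$ in $\cB$. By \eqref{inj} they are equal. Since $y\cB y$ is spanned by $y$ modulo $\cJ$, we have $\bar\eta\equiv cy$ for a scalar $c$. Therefore
$$\eta=\eta y\equiv\eta\bar\xi=\bar\eta\xi'\equiv c\,\xi' .\qedhere$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{proj}]
Let $F_n\subset F_V$ be the submodule spanned by tangles which meet the meridian disc in at most $n$ points. Regluing the disc gives maps $\cE\to F_n/F_{n-1}$, one for each $l+m=n$, and their images span. These maps kill $\cJ\cE+\cE\cJ$ and all commutators with $\cB$. The identity of $\cB$ is a sum of terms $b\,(y_\alpha|y_\beta)\,b'$. So the images of the modules $y\cE y$ already span $F_n/F_{n-1}$.

Let $\xi_{\alpha\beta}\in F_n(P_{\alpha*\beta})$ be obtained by regluing $\xi$. By Lemma \ref{gen} and induction, the $\xi_{\alpha\beta}$ with $|\alpha|+|\beta|\le n$ generate $F_n$. They define a surjection
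$$\phi\colon\bigoplus_{\alpha,\beta}\cD(P_{\alpha*\beta},-)\to F_V .$$
At the object $\emptyset$, the source has basis $\{\epsilon_{\alpha*\beta}\}$, and $\phi(\epsilon_{\alpha*\beta})\equiv Q_{\alpha,\beta}$ modulo $F_{n-1}(\emptyset)$. By induction, $F_{n-1}(\emptyset)$ is spanned by the $Q_{\alpha',\beta'}$ with $|\alpha'|+|\beta'|<n$. Since the $Q_{\alpha,\beta}$ form a basis of $S(V)$, $\phi$ is injective at $\emptyset$.

By Proposition \ref{young}, composition with $\epsilon_\lambda$ is injective on each $\cD(P_\nu,P_\lambda)$. It commutes with $\phi$. So $\phi$ is injective at every $P_\lambda$, and by \eqref{split} at every object.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
By the Cutting Lemma, $S(V\#M)$ is the tensor product over $\cD$ of $F_V$ with $F_M$, the latter made into a right module by the half-turn. Tensoring with $\cD(P_\nu,-)$ is evaluation at $P_\nu$. So Proposition \ref{proj} gives
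$$S(V\#M)\cong\bigoplus_{\alpha,\beta}S^{\alpha*\beta}(M).$$
In the basis $\phi(\epsilon_{\alpha*\beta})$ of $S(V)$, the map $\Psi$ is the direct sum of the maps $\kappa_{\alpha*\beta}\colon S(M)\to S^{\alpha*\beta}(M)$.

For $M=V$, apply Proposition \ref{proj} again. With $\nu=\alpha*\beta$ and $\nu'=\alpha'*\beta'$, we get
$$S(V\#V)\cong\bigoplus_{\alpha,\beta,\alpha',\beta'}\cD(P_{\nu'},P_\nu).$$
Each summand is free on $u_{\nu\rho}d_{\rho\nu'}$, where $\rho=\nu\cap\nu'$. The corresponding basis element of $S(V)\otimes S(V)$ is sent to $\kappa_\nu\epsilon_{\nu'}=\ev\rho\,u_{\nu\rho}d_{\rho\nu'}$.
\end{proof}

\begin{remark}
The diagram $\alpha*\beta$ is suggested by the criterion of Comes and Wilson \cite{CW} for a pair of partitions to give a nonzero mixed tensor representation of $GL(m|n)$. The proof above does not use their result.
\end{remark}

\section{An example: torsion in $S^1\times S^2$}

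Gilmer and Zhong \cite{GZ1} showed that the null-homologous part of the skein module of $S^1\times S^2$ is free on the empty link once all $[n]$ and all $\delta_j$ are inverted. They left open whether torsion occurs over $\cQ$. Diamantis \cite{Di} studies the unlocalized module by braid methods, and does not determine its torsion submodule.

\begin{Prop}
For every $\cQ$-algebra $k$, the null-homologous part of the skein module is
$$S_k(S^1\times S^2)_0\ \cong\ k\ \oplus\bigoplus_{i,j\geq1}k/\big(v^2-s^{2(j-i)}\big).$$
The first summand is generated by the empty link. The summand of the cell $c=(i,j)$ is generated by $Q_{\mu,\mu}-Q_{\lambda,\lambda}$, for any $\lambda\nearrow\mu$ with added cell $c$.
\end{Prop}

\begin{proof}
Apply the Cutting Lemma to $\{\mathrm{pt}\}\times S^2$, so that $F=\cD$. By Proposition \ref{young}, the module has generators $p_\lambda$, representing $Q_{\lambda,\lambda}$, and defining relations
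$$\delta_{cn(c)}(p_{\lambda\cup c}-p_\lambda)=0 .$$
Suppose that two different cells $c$ and $c'$ can each be added to $\lambda$. Then
$$p_{\lambda\cup c\cup c'}-p_{\lambda\cup c}-p_{\lambda\cup c'}+p_\lambda$$
is killed by both $\delta_{cn(c)}$ and $\delta_{cn(c')}$, so it is zero. Any diagram to which $c$ can be added is obtained from the smallest such diagram by adding cells other than $c$. Hence $t_c=p_{\lambda\cup c}-p_\lambda$ depends only on $c$, and $p_\lambda=p_\emptyset+\sum_{c\in\lambda}t_c$. In the generators $p_\emptyset$ and $t_c$, the relations are exactly $\delta_{cn(c)}t_c=0$.
\end{proof}

\section{Proof of Lemma \ref{key}}

Let $X$ be an object, and let $D\subset S^2$ be a disc whose boundary misses $X$. Let $\Theta_D$ be the right-handed full twist of the framed strands in $D$. If $D'$ is the complementary disc, then
$$\omega_X=\Theta_D\Theta_{D'}^{-1}$$
is the framed braid traced by $X$ under a loop of diffeomorphisms of $S^2$. This loop is conjugate to one full rotation about an axis. The group of orientation preserving diffeomorphisms of $S^2$ is connected, so all such loops are homotopic. Hence $\omega_X$ does not depend on $D$. Taking $D$ to contain all of $X$, we see that $\omega_X$ is the full twist of all the strands in the plane.

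\medskip\noindent{\bf Proof of (III).}
The full twist commutes with every tangle in a cylinder. So $\omega_{X_{n+1,m+1}}U=U\omega_{X_{n,m}}$. Taking $D$ to be the half-plane which contains the upward points gives
$$\omega_{X_{n,m}}=(\theta_n|\theta_m^{-1}),\qquad\theta_n=(xv^{-1})^nx^{n(n-1)}J_1\cdots J_n .$$
Thus $(\theta_{n+1}|\theta_{m+1}^{-1})U=(\theta_n|\theta_m^{-1})U$. Since $\theta_{n+1}=xv^{-1}x^{2n}J_{n+1}\theta_n$, this is (III).

\medskip\noindent{\bf Proof of (I).}
Let $N=n+m$. In this proof, $\sigma_i$ denotes the right-handed half twist of the $i$th and $(i+1)$st strands from the left, whatever their orientations.

Consider $N$ points on a line. Compute $\omega$ once with $D$ containing all of them, and once with $D$ containing all but the last. Comparing the results gives
$$(xv^{-1})^2\,\sigma_{N-1}\cdots\sigma_1\sigma_1\cdots\sigma_{N-1}=1 .$$
Conjugating by $\sigma_{N-1}\cdots\sigma_n$, we obtain on $X_{n,m}$
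$$(xv^{-1})^2\,(\sigma_{n-1}\cdots\sigma_1\sigma_1\cdots\sigma_{n-1})(\sigma_n\cdots\sigma_{N-1}\sigma_{N-1}\cdots\sigma_n)=1 .$$
The first braid is $x^{2n-2}(J_n|1)$. Let $B_j$ be the braid in which the $n$th upward strand encircles the downward strands numbered $m,m-1,\dots,j$, with all crossings positive as oriented crossings. A right-handed half twist of oppositely oriented strands is a negative crossing, so the second braid is $B_1^{-1}$. Hence
\begin{equation}\label{B1}
B_1=x^{2n}v^{-2}(J_n|1).
\end{equation}

Apply $L_+=x^2L_-+xzL_0$ to one of the two crossings of $B_j$ with the downward strand $j$. Switching it gives $B_{j+1}$, where $B_{m+1}=1$. Smoothing it gives a cap and a cup, and turns the other crossing into a positive curl. The cap and the cup each cross the strands $j+1,\dots,m$ once, positively. Slide their extreme points to the middle. The smoothed tangle is then $xv^{-1}x^{2(m-j)}G_j$, where
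$$G_j=(1|g_{m-1}\cdots g_j)\,UC\,(1|g_j\cdots g_{m-1}).$$
So $B_j=x^2B_{j+1}+x^{2(m-j+1)}zv^{-1}G_j$, and therefore
$$B_1=x^{2m}\Big(1+zv^{-1}\sum_{j=1}^mG_j\Big).$$
Together with \eqref{B1}, this is (I).

\medskip\noindent{\bf Proof of (II).}
Rotate $\mathbb R^2$ through $180^\circ$ at every level, and reverse all string orientations. This is an automorphism of $\cD$. It exchanges $X_{n,m}$ with $X_{m,n}$ and $(g_i|1)$ with $(1|g_i)$, and it fixes $U$ and $C$. It carries (I) to (II). \qed

\end{document}
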